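\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lsig}{\lambda_{\mathrm{sig}}}
\newcommand{\lS}{\lambda_{\Sigma}}
\newcommand{\lmin}{\lambda_{\beta}^{\mathrm{min}}}
\newcommand{\lmax}{\lambda_{\beta}^{\mathrm{max}}}

\begin{document}
\title{A short proof of dimension-free Wasserstein contraction\\ for nonlinear filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a diffusion with affine drift and constant scalar noise, observed through log-concave likelihoods, Whiteley obtained a dimension-free Wasserstein bound on the dependence of the filter on its initial state. A short proof of this theorem is given. The space-time $h$-transform and the quantitative propagation of log-concavity in the original argument are replaced by one elementary inequality for the covariance of the signal, applied to a pair of stationary Langevin diffusions. The resulting contraction factor has a closed form, never exceeds the original one, and is often strictly smaller.
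\end{abstract}

\section{Introduction}

\subsection{Setting}

Consider a \emph{signal} in $\R^p$ which evolves according to
\begin{equation}
\dd X_t=(\alpha+\beta X_t)\dd t+\sigma\dd B_t.\label{eq:signal}
\end{equation}
Here $B$ is a standard Brownian motion, and the vector $\alpha\in\R^p$, the matrix $\beta\in\R^{p\times p}$ and the number $\sigma\geq0$ are arbitrary. Fix $\Delta>0$. At each time $k\Delta$, $k\in\mathbb{N}_0$, an \emph{observation} $y_k$ in a space $\mathbb{Y}$ is recorded, with likelihood $g_k(X_{k\Delta},y_k)>0$. Writing $\mathbf{E}_x$ for expectation when $X_0=x$, the \emph{filtering} distribution at step $k$ is
\begin{equation}
\pi_k(x,y_{0:k},A)\coloneqq
\frac{\mathbf{E}_x\big[\mathbf{1}_A(X_{k\Delta})\prod_{j=0}^k g_j(X_{j\Delta},y_j)\big]}
{\mathbf{E}_x\big[\prod_{j=0}^k g_j(X_{j\Delta},y_j)\big]},
\qquad A\in\mathcal{B}(\R^p).\label{eq:filter}
\end{equation}

Filter stability concerns how quickly (\ref{eq:filter}) loses its dependence on $x$; see \cite{crisan} for surveys. Whiteley \cite[Thm.~1]{whiteley} gave an estimate in Wasserstein distance for log-concave likelihoods. It holds for every observation sequence, does not require the signal to be ergodic, and has a rate in which $p$ does not appear. Our purpose is to give a simpler proof of that theorem.

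\subsection{Outline of the approach}

We start as in \cite{whiteley}, by writing the filter as a product of Markov kernels, a device which goes back to \cite{delmoral}. Each kernel is the Gaussian transition of the signal reweighted by a log-concave function. For scalar models this log-concavity had already been exploited in \cite[Sec.~5.2.2]{douc}.

The substance of the theorem is a contraction estimate for one such kernel. In \cite{whiteley} the kernel is realized by a change of measure on path space, the generator of the resulting time-inhomogeneous diffusion is identified, the strong log-concavity of its $h$-function is estimated at every time between two observations, and two copies of the diffusion are coupled.

The proof below never considers the conditioned signal between observations. The two measures to be compared have explicit densities, so we run their Langevin diffusions in equilibrium with common noise. This kind of coupling is not new. Our use of it follows Khudiakova, Maas and Pedrotti \cite[Thm.~2.1]{kmp}, who bound the distance between an anisotropic log-concave measure and a log-Lipschitz perturbation of it; the few lines needed here are given in full. The additional ingredient is lemma \ref{lem:cov}, an inequality linking the mean map and the covariance of the signal. It lets the coupling produce the required constant with no symmetry or stability condition on $\beta$.

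\subsection{Notation and conventions}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product and $\|\cdot\|$ for both the Euclidean norm and the operator norm. For $q\geq1$, $W_q(\mu,\nu)$ is the infimum of $(\mathbf{E}\|Z-Z'\|^q)^{1/q}$ over all pairs with $Z\sim\mu$ and $Z'\sim\nu$. For $\ell\geq0$, let $\mathcal{C}(\ell)$ be the set of $C^2$ functions $\varphi:\R^p\to(0,\infty)$ such that $\log\varphi(x)+\frac{\ell}{2}\|x\|^2$ is concave.

Over one observation interval the signal has transition kernel $P(x,\cdot)=\mathcal{N}(a+Fx,\Sigma)$, where
\[
a\coloneqq\int_0^\Delta e^{t\beta}\alpha\,\dd t,\qquad
F\coloneqq e^{\Delta\beta},\qquad
\Sigma\coloneqq\sigma^2\int_0^\Delta e^{t\beta}e^{t\beta^T}\dd t.
\]
Let $\lS$ be the least eigenvalue of $\Sigma$, and $\lsig$ that of $-(\beta+\beta^T)/2$. Let $\lmin(t)$ and $\lmax(t)$ be the least and greatest eigenvalues of $e^{t\beta}e^{t\beta^T}$. Since $\frac{\dd}{\dd t}\|e^{t\beta}u\|^2\leq-2\lsig\|e^{t\beta}u\|^2$ for every $u$,
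\begin{equation}
\|e^{t\beta^T}\|=\|e^{t\beta}\|\leq e^{-\lsig t},\qquad t\geq0.\label{eq:norm}
\end{equation}

Three textbook facts are used without proof.
\begin{enumerate}
\item[(F1)] If $f(u,v)$ is jointly log-concave and integrable in $v$, then $u\mapsto\int f(u,v)\dd v$ is log-concave \cite[Thm.~6]{prekopa}.
\item[(F2)] If $f$ is a probability density in $\mathcal{C}(\ell)$ for some $\ell>0$, then the Langevin equation $\dd Z_t=\nabla\log f(Z_t)\dd t+\sqrt2\,\dd B_t$, whose drift is locally Lipschitz, has a non-explosive strong solution from every initial state, and $f$ is an invariant density \cite[Thm.~2.1]{roberts}.
\item[(F3)] If a Markov kernel $R$ and a constant $\rho>0$ satisfy $W_q(R(x,\cdot),R(x',\cdot))\leq\rho\|x-x'\|$ for all $x,x'$, then $W_q(\mu R,\nu R)\leq\rho W_q(\mu,\nu)$ for all $\mu,\nu$. This is convexity of the optimal transport cost \cite[Thm.~4.8]{villani}.
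\end{enumerate}

\section{Wasserstein contraction of filters started from points}

\subsection{Main result}

\begin{assumption}\label{assu:g}
For every $k\in\mathbb{N}_0$ and $y\in\mathbb{Y}$ there is a number $\lambda_g(k,y)\geq0$ with $g_k(\cdot,y)\in\mathcal{C}(\lambda_g(k,y))$.
\end{assumption}

\begin{thm}\label{thm:main}
Under assumption \ref{assu:g}, for all $q\geq1$, $k\geq1$, $y_0,\ldots,y_k\in\mathbb{Y}$ and $x,x'\in\R^p$,
\begin{align}
W_q(\pi_k(x,y_{0:k},\cdot),\pi_k(x',y_{0:k},\cdot))
&\leq\Bigg[\prod_{j=1}^k\frac{e^{-\lsig\Delta}}{1+\lambda_g(j,y_j)\lS}\Bigg]\|x-x'\|\label{eq:new}\\
&\leq\exp\Bigg[-\sum_{j=1}^k\int_0^\Delta\lambda(j,y_j,t)\dd t\Bigg]\|x-x'\|,\label{eq:old}
\end{align}
where
\[
\lambda(j,y,t)\coloneqq\lsig+\frac{\sigma^2\lambda_g(j,y)\lmin(\Delta-t)}{1+\sigma^2\lambda_g(j,y)\int_t^\Delta\lmax(\Delta-s)\dd s}.
\]
\end{thm}

Assumption \ref{assu:g} and the bound (\ref{eq:old}) are exactly the hypothesis and the conclusion of \cite[Thm.~1]{whiteley}.

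\subsection{Proof of theorem \ref{thm:main}}\label{subsec:proof}

First observe that
\begin{equation}
\varphi\in\mathcal{C}(0)\quad\Longrightarrow\quad P\varphi\in\mathcal{C}(0).\label{eq:preserve}
\end{equation}
If $\sigma=0$ this is clear, since $P\varphi(x)=\varphi(a+Fx)$. If $\sigma>0$, then $\Sigma$ is positive definite and $P\varphi(x)$ is a constant multiple of
\[
\int\varphi(z)\exp\Big[-\tfrac12\big\langle z-a-Fx,\Sigma^{-1}(z-a-Fx)\big\rangle\Big]\dd z.
\]
The concave function $\log\varphi$ lies below an affine function, so this integral is finite and may be differentiated in $x$ any number of times. It is log-concave by (F1).

For $\varphi\in\mathcal{C}(0)$ we may therefore define the Markov kernel
\[
R^\varphi(x,\dd z)\coloneqq\frac{P(x,\dd z)\varphi(z)}{P\varphi(x)}.
\]
The theorem reduces to the following estimate.

\begin{prop}\label{prop:step}
If $\ell\geq0$ and $\varphi\in\mathcal{C}(\ell)$, then for all $q\geq1$ and $x,x'\in\R^p$,
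\[
W_q(R^\varphi(x,\cdot),R^\varphi(x',\cdot))\leq\frac{e^{-\lsig\Delta}}{1+\ell\lS}\|x-x'\|.
\]
\end{prop}

\begin{proof}[Proof of theorem \ref{thm:main}, given proposition \ref{prop:step}]
Abbreviate $g_j\coloneqq g_j(\cdot,y_j)$ and $\ell_j\coloneqq\lambda_g(j,y_j)$, and set
\begin{equation}
\varphi_{k+1}\coloneqq1,\qquad\varphi_j\coloneqq g_j\,P\varphi_{j+1},\quad1\leq j\leq k.\label{eq:backward}
\end{equation}
By (\ref{eq:preserve}) and backward induction, $\varphi_j\in\mathcal{C}(\ell_j)$. Telescoping gives
\[
\prod_{j=1}^kR^{\varphi_j}(x_{j-1},\dd x_j)=\frac{1}{P\varphi_1(x_0)}\prod_{j=1}^kP(x_{j-1},\dd x_j)g_j(x_j).
\]
The factor $g_0(x)$ cancels in (\ref{eq:filter}), so $\pi_k(x,y_{0:k},\cdot)=\delta_xR^{\varphi_1}\cdots R^{\varphi_k}$. Now (\ref{eq:new}) follows from proposition \ref{prop:step} and (F3).

For (\ref{eq:old}), put $G(t)\coloneqq\sigma^2\int_0^t\lmin(s)\dd s$, and note that $G(\Delta)\leq\lS$ by the definition of $\Sigma$. Substituting $\Delta-t$ for $t$ and using $\lmax\geq\lmin$,
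\begin{equation}
\int_0^\Delta\big(\lambda(j,y_j,t)-\lsig\big)\dd t
\leq\int_0^\Delta\frac{\ell_jG'(t)}{1+\ell_jG(t)}\dd t
=\log(1+\ell_jG(\Delta))\leq\log(1+\ell_j\lS).\label{eq:compare}
\end{equation}
Summing over $j$ and exponentiating gives (\ref{eq:old}).
\end{proof}

Proposition \ref{prop:step} is proved in two steps:
\begin{enumerate}
\item Section \ref{subsec:cov} establishes an inequality between $F$ and $\Sigma$, using only (\ref{eq:norm}).
\item Section \ref{subsec:coupling} uses it to show that two coupled Langevin diffusions approach each other whenever their distance exceeds the claimed bound.
\end{enumerate}

\subsection{An inequality for the covariance of the signal}\label{subsec:cov}

\begin{lem}\label{lem:cov}
For every $w\in\R^p$, $\;\|\Sigma w\|\,\|F^Tw\|\leq e^{-\lsig\Delta}\langle w,\Sigma w\rangle$.
\end{lem}

\begin{proof}
For $t\in[0,\Delta]$ let $w_t\coloneqq e^{t\beta^T}w$, so that $F^Tw=e^{(\Delta-t)\beta^T}w_t$. Since $\Sigma w=\sigma^2\int_0^\Delta e^{t\beta}w_t\,\dd t$, the triangle inequality and (\ref{eq:norm}) give
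\begin{align*}
\|\Sigma w\|\,\|F^Tw\|
&\leq\sigma^2\int_0^\Delta\|e^{t\beta}w_t\|\,\|e^{(\Delta-t)\beta^T}w_t\|\,\dd t\\
&\leq e^{-\lsig\Delta}\sigma^2\int_0^\Delta\|w_t\|^2\dd t
=e^{-\lsig\Delta}\langle w,\Sigma w\rangle.\qedhere
\end{align*}
\end{proof}

\subsection{A coupling of stationary Langevin diffusions}\label{subsec:coupling}

\begin{proof}[Proof of proposition \ref{prop:step}]
If $\sigma=0$, then $R^\varphi(x,\cdot)=\delta_{a+Fx}$ and $\lS=0$, so the claim follows from (\ref{eq:norm}). Suppose $\sigma>0$, and denote the claimed bound by
\[
r\coloneqq\frac{e^{-\lsig\Delta}}{1+\ell\lS}\|x-x'\|.
\]
Take $Z_0\sim R^\varphi(x,\cdot)$, $Z_0'\sim R^\varphi(x',\cdot)$ and a Brownian motion $\tilde B$, all independent. The densities of $Z_0$ and $Z_0'$ belong to $\mathcal{C}(1/\|\Sigma\|)$, and in particular have finite moments of all orders. Their Langevin equations are
\begin{align*}
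\dd Z_t&=\big[\nabla\log\varphi(Z_t)-\Sigma^{-1}(Z_t-a-Fx)\big]\dd t+\sqrt2\,\dd\tilde B_t,\\
\dd Z_t'&=\big[\nabla\log\varphi(Z_t')-\Sigma^{-1}(Z_t'-a-Fx')\big]\dd t+\sqrt2\,\dd\tilde B_t.
\end{align*}
By (F2), $(Z_t,Z_t')$ is a coupling of $R^\varphi(x,\cdot)$ and $R^\varphi(x',\cdot)$ for every $t\geq0$.

The noise cancels in $D_t\coloneqq Z_t-Z_t'$, which therefore has $C^1$ paths. Put $E_t\coloneqq\langle D_t,\Sigma^{-1}D_t\rangle$, so that $\lS E_t\leq\|D_t\|^2\leq\|\Sigma\|E_t$. At any time when $\|D_t\|>r$,
\begin{align*}
\|D_t\|\frac{\dd}{\dd t}\|D_t\|
&=\big\langle D_t,\nabla\log\varphi(Z_t)-\nabla\log\varphi(Z_t')\big\rangle-E_t+\big\langle F^T\Sigma^{-1}D_t,x-x'\big\rangle\\
&\leq-\ell\|D_t\|^2-E_t+e^{-\lsig\Delta}\frac{E_t}{\|D_t\|}\|x-x'\|\\
&\leq-(1+\ell\lS)\frac{E_t}{\|D_t\|}\big(\|D_t\|-r\big)\\
&\leq-\frac{\|D_t\|}{\|\Sigma\|}\big(\|D_t\|-r\big).
\end{align*}
The first inequality uses $\varphi\in\mathcal{C}(\ell)$ and lemma \ref{lem:cov} with $w=\Sigma^{-1}D_t$. The other two use the bounds on $E_t$.

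Thus the continuous function $e^{t/\|\Sigma\|}(\|D_t\|-r)$ is nonincreasing wherever it is positive, and so never exceeds $\|D_0\|$. That is, $\|D_t\|\leq r+e^{-t/\|\Sigma\|}\|D_0\|$ for all $t\geq0$, whence
\[
W_q(R^\varphi(x,\cdot),R^\varphi(x',\cdot))\leq r+e^{-t/\|\Sigma\|}\big(\mathbf{E}\|D_0\|^q\big)^{1/q}.
\]
Letting $t\to\infty$ completes the proof.
\end{proof}

\subsection{Discussion of theorem \ref{thm:main}}

\subsubsection{Comparison of the two rates}

Like (\ref{eq:old}), the bound (\ref{eq:new}) is dimension-free. Taking independent copies of the signal replaces $\beta$ and $\Sigma$ by block diagonal matrices with repeated blocks, and so leaves $\lsig$ and $\lS$ unchanged.

Suppose that $\sigma>0$, that $\lambda_g(j,y_j)>0$ for some $1\leq j\leq k$, and that $\beta+\beta^T$ is not a multiple of the identity. Then $\lmin(t)<\lmax(t)$ for small $t>0$, so the first inequality in (\ref{eq:compare}) is strict. The factor in (\ref{eq:new}) is then strictly smaller than the one in (\ref{eq:old}).

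\subsubsection{The role of lemma \ref{lem:cov}}

One could instead bound the forcing term $\Sigma^{-1}F(x-x')$ and the curvature separately, as in \cite[Prop.~1.1]{kmp}. This gives the factor $\|\Sigma^{-1}F\|/(\ell+\|\Sigma\|^{-1})$, which is too large to imply (\ref{eq:old}). For instance, take $\sigma=\Delta=1$, $\ell=0$ and $\beta=\mathrm{diag}(b,0)$ with $b>0$. The factor is then $e^b\sinh(b)/b$, whereas $e^b$ is required. Lemma \ref{lem:cov} avoids the loss by comparing the forcing with the restoring term in the same direction $D_t$.

\subsubsection{Example: symmetric drift}

If $\beta$ is symmetric with extreme eigenvalues $\underline\beta\leq\overline\beta$, the $j$th factor in (\ref{eq:new}) is
\[
\frac{e^{\overline\beta\Delta}}{1+\sigma^2\lambda_g(j,y_j)\int_0^\Delta e^{2\underline\beta t}\dd t}.
\]
When $\sigma>0$ this is less than $1$ for sufficiently large $\lambda_g(j,y_j)$, even if the signal is unstable. If $\beta=bI$ and $\varphi(z)=e^{-\ell\|z-y\|^2/2}$, then $R^\varphi(x,\cdot)$ is the translate of $R^\varphi(x',\cdot)$ by $e^{b\Delta}(x-x')/(1+\ell\lS)$, and proposition \ref{prop:step} holds with equality.

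\section{Smoothing distributions and general initial measures}

Proposition \ref{prop:step} also yields the companion result \cite[Thm.~2]{whiteley}. Fix an infinite observation sequence, write $g_k\coloneqq g_k(\cdot,y_k)$, and let $\pi_k^\mu$ be given by (\ref{eq:filter}) with $X_0\sim\mu$.

\begin{assumption}\label{assu:phi}
There are functions $\phi_k\in\mathcal{C}(0)$, $k\geq1$, such that each $\phi_k$ is a constant multiple of $g_k\,P\phi_{k+1}$.
\end{assumption}

This is implied by assumptions 1 and 2 of \cite{whiteley}. There the $\phi_k$ are pointwise limits of the functions (\ref{eq:backward}), suitably normalized, as the horizon tends to infinity. They are therefore log-concave, and their positivity, smoothness and recursion are assumed.

Define the \emph{smoothing} distributions by $\pi_{k,\infty}^\mu(\dd x)\propto\pi_k^\mu(\dd x)P\phi_{k+1}(x)$, $k\geq0$. The weighted distance $W_{q,k}(\pi_k^\mu,\pi_k^\nu)$ of \cite{whiteley} is by definition $W_q(\pi_{k,\infty}^\mu,\pi_{k,\infty}^\nu)$.

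\begin{thm}\label{thm:smoothing}
Let assumptions \ref{assu:g} and \ref{assu:phi} hold, and let $\mu,\nu$ be probability measures whose filtering and smoothing distributions have finite normalizing constants. Then for all $q\geq1$ and $k\geq1$,
\[
W_q(\pi_{k,\infty}^\mu,\pi_{k,\infty}^\nu)\leq\Bigg[\prod_{j=1}^k\frac{e^{-\lsig\Delta}}{1+\lambda_g(j,y_j)\lS}\Bigg]W_q(\pi_{0,\infty}^\mu,\pi_{0,\infty}^\nu).
\]
\end{thm}

\begin{proof}
By assumption \ref{assu:phi} and (\ref{eq:preserve}), $\phi_j\in\mathcal{C}(\lambda_g(j,y_j))$. The probability measures $\pi_{j-1,\infty}^\mu R^{\phi_j}$ and $\pi_{j,\infty}^\mu$ are both proportional to $(\pi_{j-1}^\mu P)(\dd z)\phi_j(z)$, so they are equal. The same holds for $\nu$. Apply proposition \ref{prop:step} and (F3) for $j=1,\ldots,k$.
\end{proof}

\end{document}
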